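# The collapsed phase of the IWSAW and a shape theorem on its critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interacting weakly self-avoiding walk (IWSAW) of van der Hofstad and Klenke is a simple random walk on $\mathbb Z^d$ whose self-intersections are penalized with strength $\beta$ and whose self-contacts are rewarded with strength $\gamma$. For $d\ge2$, its size exponent is conjectured to be $1/d$ in a collapsed phase below the line $\gamma=\beta$, and $1/(d+1)$ on that line. We prove both predictions, for the diameter and the radius of gyration, for every $d\ge2$ and every $\beta>0$. In the collapsed phase, the logarithm of the partition function has a negative correction of exact order $n^{(d-1)/d}$. On the line $\gamma=\beta$, the local times, rescaled in space by $n^{1/(d+1)}(\log n)^{-1/(2d+2)}$, converge to an explicit paraboloid.

## 1 Introduction and results

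Polymer collapse is well understood for partially directed paths, whose energy is a simple function of a one-dimensional profile (see [CNPT]). We carry this point of view over to an undirected model in arbitrary dimension, taking the local times as the profile.

### 1.1 The model

Fix $d\ge2$ and $\beta,\gamma>0$. Let $\mathcal W_n$ be the set of nearest-neighbour paths $w=(w_1,\dots,w_n)$ in $\mathbb Z^d$ with $w_1=0$. The local time $\ell_x$ is the number of monomers $w_i$ equal to $x$. Set
$$\mathcal H(w)=\beta\sum_x\ell_x^2-\frac\gamma d\sum_{\{x,y\}}\ell_x\ell_y,\qquad P_n(w)=\frac{(2d)^{-n}e^{-\mathcal H(w)}}{Z_n},$$
where $\{x,y\}$ runs over the edges and $Z_n$ is the normalizing constant. Write $D(U)=\sum_{\{x,y\}\subset U}(\ell_x-\ell_y)^2$. As observed in [HK],
$$\mathcal H=\varepsilon\sum_x\ell_x^2+\kappa D(\mathbb Z^d),\qquad \varepsilon=\beta-\gamma,\quad\kappa=\frac\gamma{2d}.\tag{1.1}$$
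We measure a path by its diameter and by its radius of gyration, defined by $\operatorname{gyr}(w)^2=n^{-2}\sum_{i,j}|w_i-w_j|^2$.

### 1.2 Main results: the globule and the critical shape

**Theorem A (Collapsed phase).** *For all $d\ge2$ and $\beta>0$ there is $\varepsilon_0>0$ with the following property. If $\beta-\varepsilon_0<\gamma<\beta$, there are $\lambda_*,c,C>0$ such that, for large $n$:*

*(i) $\exp(-Cn^{(d-1)/d})\le e^{\lambda_*n}Z_n\le\exp(-cn^{(d-1)/d})$.*

*(ii) With $P_n$-probability at least $1-\exp(-cn^{1/d})$,*
$$cn^{1/d}\le\operatorname{gyr}(w)\le\operatorname{diam}(w)\le n^{1/d}(\log n)^C,$$
*and $\operatorname{diam}(w)\le C\sqrt n$ if $d=2$.*

*Moreover, $\lambda_*\sim\sqrt{\varepsilon\log(1/\varepsilon)}$ as $\varepsilon\downarrow0$.*

Let $\omega_d$ be the volume of the unit ball, and put
$$\rho_n=\frac{n^{1/(d+1)}}{(\log n)^{1/(2d+2)}},\qquad a_n=\rho_n^d\log n=\frac{n^2}{\rho_n^{d+2}},\qquad u_n(y)=\frac{\rho_n^d}{n}\,\ell_{\lfloor\rho_ny\rfloor},$$
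$$R_*^{2d+2}=\frac{\beta(d+1)(d+2)^2}{d\,\omega_d^2},\qquad u_*(y)=\frac{d+2}{2\omega_dR_*^{d+2}}\,(R_*^2-|y|^2)_+,\qquad I_*=\frac{\omega_dR_*^d}{d+2}.$$

**Theorem B (Shape Theorem).** *Let $d\ge2$ and $\gamma=\beta>0$.*

*(i) $\log Z_n\sim-I_*a_n$.*

*(ii) $\inf_{z\in\mathbb R^d}\|u_n(\cdot+z)-u_*\|_{L^1}\to0$ in $P_n$-probability.*

*(iii) There are $c,C>0$ such that, for large $n$, with $P_n$-probability at least $1-\exp(-cn^{1/(d+1)})$,*
$$c\rho_n\le\operatorname{gyr}(w)\le\operatorname{diam}(w)\le n^{1/(d+1)}(\log n)^C.$$

The proofs have to overcome three difficulties.

1. The local times do not determine the path. We need matching bounds on the weight of the paths that share a profile.
2. The correction in Theorem A is of surface order, although $\lambda_*$ is not explicit and the constraint of forming a single path is non-local.
3. Bounds on $Z_n$ do not rule out long thin arms.

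### 1.3 Reminder: the phase diagram and earlier work

Van der Hofstad and Klenke [HK] proved that the polymer has bounded size when $\gamma>\beta$, and size at least of order $n^{1/d}$ when $\gamma<\beta$. The exponents $1/d$ and $1/(d+1)$ belong to the phase diagram predicted in [HK] and discussed in [dH, Chapter 6], [BSW] and [CNPT]. Van der Hofstad, Klenke and König [HKK] treated the line $\gamma=\beta$ in dimension one, using Knight's Markovian description of the local times. Theorem B is the counterpart of their result for $d\ge2$, where that description is unavailable. For $d\ge 2$ and $\gamma\le\beta$, we know of no earlier upper bound on the size with an exponent below the diffusive one, nor of a proof that the collapsed phase exists.

Weak attraction has been handled for related models in dimensions $d\ge4$ [U, HH, BSW], and a collapse transition is known for prudent paths [PT]. A surface correction for collapsed polymers was predicted in [OPB].

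We do not locate the lower boundary of the collapsed phase, and we give no lower bound on the end-to-end distance. We expect that the powers of $\log n$ in our diameter bounds are not optimal.

Our strategy has a parallel in the critical shape theorem of Carmona and Pétrélis [CP], which builds on [NP]. There, the attraction is rewritten as a gradient energy for a profile of prescribed area, and the polymer is then rebuilt from independent pieces. Here (1.1) supplies the gradient energy. The pieces are regions of space instead of excursions, and Lemma 3.4 joins them.

We borrow the wire representation [BU, LT], stacks of instructions [DF], contours in the style of Pirogov–Sinai theory [Z], and Matheron's dead leaves [M]. The entropy argument is that of Shearer's inequality. The interface bound and the choice of cutting layers follow the Modica–Mortola and De Giorgi arguments. Quantitative Faber–Krahn inequalities were applied to folded random walks in [BC].

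## 2 Organization of the proof

We assume $\beta/2\le\gamma\le\beta$. Until Section 7, the constants $c,C$ depend only on $d$ and $\beta$, while $c_\varepsilon,C_\varepsilon$ may also depend on $\varepsilon$. Lattice distances are taken in the sup norm, and $\partial U$ is the set of sites of $U$ at distance $1$ from $U^c$. A set is *connected* if it is so for nearest-neighbour steps, and *$*$-connected* if diagonal steps are also allowed.

### 2.1 Wire representation

A *configuration* $\sigma$ on $U\subset\mathbb Z^d$ consists of:

- $m_e\ge0$ labelled *links* on each edge $e$ touching $U$, finitely many in total;
- the positions of those of the two *terminals* (start and end) that lie in $U$;
- at each $x\in U$, a perfect matching of the links and terminals at $x$, whose number is denoted by $2\ell_x$.

The matchings chain the links into *strands*. We require that they form no closed loop. The numbers $m_e$ on the edges leaving $U$ are the *boundary numbers*, and $M$ is their sum. For $\lambda\in\mathbb R$, set
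$$p_x=(2d)^{-\ell_x}\prod_{e\ni x}(m_e!)^{-1/2},\qquad p_U=\prod_{x\in U}p_x,\qquad W_U=p_U\exp\Big(\sum_{x\in U}(\lambda\ell_x-\varepsilon\ell_x^2)-\kappa D(U)\Big).$$

A configuration on $\mathbb Z^d$ with both terminals is a path together with a labelling of the traversals of each edge. The $\prod_em_e!$ configurations of a path with $n$ monomers therefore have total weight $(2d)^{-n}e^{\lambda n-\mathcal H}$. For disjoint sets $U$ and $U'$,
$$W_{U\cup U'}=W_UW_{U'}\exp\Big(-\kappa\sum_{x\in U,\,y\in U',\,x\sim y}(\ell_x-\ell_y)^2\Big).\tag{2.1}$$

We also use $\chi_x=\ell_x^{-1}\sum_{e\ni x}(m_e-\ell_x/d)^2$, with $\chi_x=0$ if $\ell_x=0$, and $\chi(U)=\sum_{x\in U}\chi_x$. Note that $\chi_x\le C\ell_x$.

### 2.2 Bounds on the partition function

For odd $n$, let $Z_n^+$ be the contribution to $Z_n$ of the paths that end at $0$ and stay in $\{x_1\ge0\}$.

**Proposition 2.1.** *If $\gamma=\beta$, then $Z_n^+\ge\exp(-(I_*+o(1))a_n)$ along odd $n$.*

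For small $\varepsilon>0$, let $h$ be the large solution of
$$\varepsilon h^2=\tfrac12\log h.$$
It will be the typical local time inside the globule. Let $L\in[h,2h]$ be a multiple of $\lceil\log h\rceil$, and pave $\mathbb Z^d$ with *blocks* of side $L$. For a union of blocks $X$, let $\#X$ be its number of blocks, $|X|$ its number of sites, and $\widehat X$ the union of the blocks at distance at most $1$ from $X$.

A site is *high* if $\ell_x\ge h/2$, and *low* otherwise. Their numbers in $X$ are $\operatorname{hi}(X)$ and $\operatorname{lo}(X)$. A block is *full* if at least half of its sites are high, *empty* if $\ell$ vanishes on it, and *thin* otherwise. It is *irregular* if it lies in $\widehat Q$ for some non-full block $Q$.

Let $H(w)$ be the unbounded connected component of the irregular blocks. The *contour* $\Gamma$ is the union of the non-empty blocks of $H(w)$. The set $F=\Gamma\cup H(w)^c$ is finite and contains the range of $w$. Every site of $F$ with a neighbour outside $F$ lies in $\Gamma$. Since $d\ge2$, it follows that
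$$|F|\le C_\varepsilon(\#\Gamma)^{d/(d-1)},\quad\text{and every coordinate hyperplane that meets }w\text{ meets }\Gamma.\tag{2.2}$$

**Proposition 2.2.** *For small $\varepsilon>0$ there is $\lambda_*=(\log h+O(1))/h$ such that, for all $n$,*
$$\sum_{w\in\mathcal W_n}(2d)^{-n}\exp\big(\lambda_*n-\mathcal H(w)+\#\Gamma\big)\le C_\varepsilon n^C.$$

**Proposition 2.3.** *With the same $\lambda_*$, we have $e^{\lambda_*n}Z_n^+\ge\exp(-C_\varepsilon n^{(d-1)/d})$ for all odd $n$.*

### 2.3 Confinement

**Theorem C.** *Let $\alpha=1/d$ if $\varepsilon>0$ is small, and $\alpha=1/(d+1)$ if $\varepsilon=0$. For large $n$,*
$$P_n\big(\operatorname{diam}(w)>n^\alpha(\log n)^C\big)\le\exp(-c_\varepsilon n^\alpha).$$

Section 3 collects the tools. Section 4 deduces Theorems A and B from the four statements above, which are proven in Sections 5–7.

## 3 Preparations

### 3.1 Standard facts

**(F1)** If $O$ and $O^c$ are connected and one of them is finite, then the sites of $O$ with a neighbour in $O^c$ form a $*$-connected set [DP, T]. The same holds for blocks.

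**(F2)** If $X$ is a cube and $Y\subset X$, then at least $c\min(|Y|,|X\setminus Y|)^{(d-1)/d}$ edges join $Y$ to $X\setminus Y$. If $X$ has side $T$ and $\ell$ vanishes on half of $X$, then $\sum_X\ell_x^2\le CT^2D(X)$.

**(F3)** In a finite connected graph, every vertex set of even size is the set of odd-degree vertices of some subgraph.

**(F4)** At most $C^k$ sets of $k$ blocks contain a given set $\mathcal A$ and have all their $*$-components meeting $\mathcal A$.

Let $\pi_t$ be the Poisson law with mean $t$. At an occupied site without a terminal,
$$(2\ell_x-1)!!\,p_x=\frac{(2\ell_x-1)!!\,e^{\ell_x}}{(2\ell_x)^{\ell_x}}\prod_{e\ni x}\pi_{\ell_x/d}(m_e)^{1/2}.$$
Since $m_e\le2\ell_x$, Stirling's formula gives
$$c\,\ell_x^{-d/2}e^{-C\chi_x}\le(2\ell_x-1)!!\,p_x\le C\ell_x^{-d/2}e^{-c\chi_x}.\tag{3.1}$$
If $x$ carries terminals, replacing them by links shows that (3.1) holds with an extra factor $\ell_x$ on the right.

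### 3.2 The cost of a profile

Let $\psi(k)$ be the largest atom of the binomial law with parameters $k$ and $1/(2d)$. For $k\ge1$, we have $\psi(k)\le\min(1-\frac1{2d},Ck^{-1/2})$.

**Lemma 3.1.** *Consider the configurations on $U$ without terminals and with given boundary numbers. Let $Y\subset U$ be finite, possibly empty, and let $Y^\circ=\{x:\operatorname{dist}(x,Y^c)>2\}$. For any $(k_x)_{x\in Y}$,*
$$\sum_{\sigma:\ \ell=k\text{ on }Y}p_U(\sigma)\le2^M\prod_{x\in Y^\circ}\psi(k_x).$$
*The same bound holds for the configurations of the paths in $\mathcal W_n$, with $(2n)^d$ in place of $2^M$.*

*Proof.* Fix a set $\mathcal I$ of boundary links, and consider the configurations in which each strand has exactly one end in $\mathcal I$. These $2^M$ classes cover all configurations. Let $i_e$ and $o_e$ count the links of a boundary edge $e$ inside and outside $\mathcal I$. Complementing $\mathcal I$ does not change the class, so we may assume $\prod o_e!\le\prod i_e!$. Then $\prod o_e!\le\prod(m_e!)^{1/2}$, the products being over boundary edges.

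A configuration of the class consists of a family of paths that enter through $\mathcal I$ and run until they leave $U$, a labelling of the inner links, and one of the $\prod o_e!$ labellings of the exit links. The class therefore contributes at most the probability that independent simple random walks, started and stopped in this way, have total local time $k$ on $Y$.

Generate these walks, one after another, from an i.i.d. stack of uniform directions at each site. Let $N_{z,y}$ count the directions pointing to $y$ among the first $k_z$ entries of the stack at $z$. For $x\in Y^\circ$ and $y=x-e_1$, the event forces $k_y=\sum_{z\sim y}N_{z,y}$. Every $z\ne x$ in this sum has $z_1<x_1$. Reveal the stacks by increasing first coordinate. Each of these equations then has conditional probability at most $\psi(k_x)$.

For $\mathcal W_n$, fix $w_n$ and append the step $e_1$. The equations change only by deterministic terms. ∎

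Fix $\eta>0$ and a large $N$. Put $r=\lceil\log N\rceil$ and pave $\mathbb Z^d$ with *cells* of side $r$. For a cell $\Delta$, define
$$\Psi(\Delta)=\max\Big\{\mathbf 1\{\ell\text{ is constant and positive on }\Delta\},\ \ r^d\big(\tfrac12\log(N\wedge\min_\Delta\ell)-C_\eta\big)-\eta D(\Delta)\Big\}.$$
Extend $\Psi$ additively to unions of cells. An occupied cell has $D\ge1$ or $\Psi\ge1$, so
$$|\{x\in U:\ell_x>0\}|\le r^d\big(D(U)+\Psi(U)\big).\tag{3.2}$$

**Lemma 3.2.** *Let $C_\eta$ be large enough and let $U$ be a union of cells. Consider the configurations without terminals, with given boundary numbers, whose local time is supported in $k$ given cells. Then*
$$\sum_\sigma p_U\,e^{\Psi(U)}\le2^M\exp(kN^{-2d}).$$
*The same holds for $\mathcal W_n$ with $(2n)^d$ in place of $2^M$.*

*Proof.* Sum over the set of cells with $\Psi>0$ and over their profiles. By Lemma 3.1, it suffices to show that, for one cell,
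$$\sum_{\ell|_\Delta:\ \Psi(\Delta)>0}e^{\Psi(\Delta)}\prod_{x\in\Delta^\circ}\psi(\ell_x)\le N^{-2d}.$$
The first term of the maximum contributes at most $e\sum_{j\ge1}\psi(j)^{(r-4)^d}\le e^{-cr^d}$.

A profile is determined by its minimum $j$ and its increments along a spanning tree. The second term therefore contributes at most
$$e^{-C_\eta r^d}\Big(\sum_{i\in\mathbb Z}e^{-\eta i^2}\Big)^{r^d}\sum_{j\ge1}(N\wedge j)^{r^d/2}\,(Cj^{-1/2})^{(r-4)^d}.$$
The last sum is at most $C^{r^d}N^{Cr^{d-1}}\le C^{r^d}$, so the whole expression is at most $e^{-r^d}$ when $C_\eta$ is large. Finally, $e^{-cr^d}=o(N^{-2d})$ because $d\ge2$. ∎

### 3.3 Reconstruction of a single path

Suppose we are given link numbers on all edges and both terminals, with an even number of ends at each site. Let $K$ be a finite set of occupied sites, and fix a configuration on $K^c$ with these data.

Form a multigraph whose vertices are the sites of $K$ and the terminals. Its edges are the links inside $K$, the strands of $K^c$, and one edge from each terminal lying in $K$ to its site. We call $K$ *anchored* if every site of $K$ is connected to a terminal in this multigraph. In that case, fix a spanning forest rooted at the terminals, and let $n_x\ge1$ be the number of edges between $x$ and its parent.

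**Lemma 3.3.** *If $K$ is anchored, then a fraction at least $\prod_{x\in K}n_x/(2\ell_x)$ of the matchings on $K$ produce a single path.*

*Proof.* Choose the matchings uniformly, treating children before parents. When $x$ is treated, some number $a$ of pairs of its ends are already joined by strands. The $n_x$ ends leading to the parent are not among them, so $2\ell_x-2a\ge n_x$.

Match one end of a joined pair. Unless it is matched with its mate, no loop appears and $a$ decreases by one. The probability that no loop is closed at $x$ is thus
$$\prod_{j<a}\frac{2\ell_x-2j-2}{2\ell_x-2j-1}\ge\frac{\ell_x-a}{\ell_x}\ge\frac{n_x}{2\ell_x}.\qquad∎$$

**Lemma 3.4 (Filling).** *Suppose that $K$ is anchored, that $m_e\ge1$ on every edge inside $K$, and that no terminal lies in $K\setminus\partial K$. Consider the configurations on $K$ that have the given local times, terminals and boundary numbers, and that complete the one on $K^c$ into a single path. Their total weight $p_K$ is at least*
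$$\prod_{x\in K}\ell_x^{-1/2}e^{-C_0(1+\chi_x)}\prod_{x\in\partial K}\ell_x^{-C_0},$$
*where $C_0=C_0(d)$ and $\chi$ is computed from the given link numbers.*

*Proof.* For $e\ni x$ with $m_e\ge1$, either $m_e\ge\ell_x/(2d)$ or $\chi_x\ge c\ell_x$. Hence
$$\ell_xe^{-C(1+\chi_x)}\le m_e\le2\ell_x.\tag{3.3}$$

For $x\in K\setminus\partial K$ and $2\le j\le d$, consider the plaquette at $x$ spanned by $e_1$ and $e_j$. Choose an integer $a_{x,j}$ between $0$ and $\frac1{4d}\min_e\sqrt{m_e}$, the minimum being over its four edges. Add $a_{x,j}$ links to its two $e_j$-edges, and remove as many from its two $e_1$-edges.

Together, these moves preserve the local times and change each $m_e$ by at most $\frac12\sqrt{m_e}$. So $K$ stays anchored, and $\chi_x$ becomes at most $2\chi_x+C$. The edge $\{x,x+e_j\}$ gains $a_{x,j}+a_{x-e_1,j}$ links, so different choices give different link numbers. By (3.3), the number of choices is at least
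$$e^{-C\sum_K(1+\chi_x)}\prod_{x\in K\setminus\partial K}\ell_x^{(d-1)/2}.$$
For each choice, apply (3.1) and Lemma 3.3. If $x\notin\partial K$, its parent is a neighbour in $K$, and (3.3) gives $n_x/\ell_x\ge e^{-C(1+\chi_x)}$. If $x\in\partial K$, use $n_x\ge1$. ∎

## 4 Proof of Theorems A and B subject to Propositions 2.1–2.3 and Theorem C

For odd $n$ we have $Z_n\ge Z_n^+$. For even $n$, appending a step to $-e_1$ gives $Z_n\ge cZ_{n-1}^+$. The lower bounds on $Z_n$ in both theorems follow.

### 4.1 Proof of Theorem A

By (1.1), $\mathcal H\ge\varepsilon n^2/|F|$. By (2.2), if $\#\Gamma\le c_\varepsilon n^{(d-1)/d}$ with $c_\varepsilon$ small, then $\mathcal H\ge(\lambda_*+1)n$. Such paths contribute at most $e^{-n}$ to $e^{\lambda_*n}Z_n$. Proposition 2.2 bounds the contribution of the others, which proves (i).

Some ball of radius $2\operatorname{gyr}(w)$ contains half of the monomers. So $\operatorname{gyr}(w)\le c_\varepsilon n^{1/d}$ also forces $\mathcal H\ge(\lambda_*+1)n$, and the lower bound in (ii) follows.

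Propositions 2.2 and 2.3 show that, with probability at least $1-\exp(-n^{(d-1)/d})$,
$$\#\Gamma\le C_\varepsilon n^{(d-1)/d}\quad\text{and}\quad|F|\le C_\varepsilon n.\tag{4.1}$$
For $d=2$, (2.2) then gives $\operatorname{diam}(w)\le C_\varepsilon\sqrt n$. The general upper bound is Theorem C. Finally,
$$\lambda_*^2\sim(\log h)^2/h^2=2\varepsilon\log h\sim\varepsilon\log(1/\varepsilon).\qquad∎$$

### 4.2 Proof of Theorem B

For a non-negative, compactly supported Lipschitz function $u$, set
$$I(u)=\kappa\int|\nabla u|^2+\frac{|\{u>0\}|}{2(d+1)}.$$

**Claim 4.1.** *If $\int u^{(j)}\to1$, then $\liminf I(u^{(j)})\ge I_*$. If moreover $I(u^{(j)})\to I_*$, then suitable translates of $u^{(j)}$ converge to $u_*$ in $L^1$.*

*Proof.* For an open set $\Omega$ of finite measure, let $\mathcal T(\Omega)=\min\{\int|\nabla u|^2:u\in H_0^1(\Omega),\ \int|u|=1\}$. The Main Theorem of [BDV], with $q=1$, states that
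$$|\Omega|^{1+2/d}\big(\mathcal T(\Omega)-\mathcal T(B)\big)\ge c\,\inf_z\big(|\Omega\triangle(B+z)|/|\Omega|\big)^2,$$
where $B$ is a ball with $|B|=|\Omega|$.

For the ball of radius $R$, we have $\mathcal T=d(d+2)/(\omega_dR^{d+2})$, and the only non-negative minimizer is the paraboloid. The function $\kappa\mathcal T+\omega_dR^d/(2d+2)$ has its unique minimum at $R_*$, where it equals $I_*$. This proves the first assertion.

In the second situation, after translation, $|\{u^{(j)}>0\}\triangle B(0,R_*)|\to0$. The sequence is bounded in $H^1$, so its mass outside this ball tends to $0$. By Rellich's theorem it is precompact in $L^1$. Every limit point is a non-negative minimizer for the ball, and hence equals $u_*$. ∎

Use cells with $N=n$ and $\eta\in(0,\kappa)$. Write $D=D(\mathbb Z^d)$ and $\Psi=\Psi(\mathbb Z^d)$. By Lemma 3.2, for every $t$,
$$Z_nP_n(\kappa D+\Psi\ge ta_n)\le2(2n)^de^{-ta_n}.\tag{4.2}$$
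Hence, with probability at least $1-e^{-ca_n}$, we have $\kappa D+\Psi\le2I_*a_n$. By (3.2), this implies
$$|\{x:\ell_x>0\}|\le C\rho_n^d(\log n)^{d+1}.\tag{4.3}$$

Consider a path with $\kappa D+\Psi\le2I_*a_n$. Put $k=n\rho_n^{-d}(\log n)^{-d-2}$, let $v$ be the multilinear interpolation of $(\ell-2k)_+$, and set $u(y)=\rho_n^dn^{-1}v(\rho_ny)$. By (4.3), the truncation removes $o(n)$ mass. The interpolation changes the function by at most $CD=o(n)$ in $L^1$. Thus $\|u-u_n\|_1\to0$ uniformly. Jensen's inequality gives $\int|\nabla u|^2\le D/a_n$.

Let $N_1$ count the cells with $\min_\Delta\ell\ge k$. Any other cell meeting $\{\ell>2k\}$ has $D(\Delta)\ge k^2/(dr)$. Therefore
$$|\{u>0\}|\le\rho_n^{-d}(r+1)^dN_1+o(1).$$
Also $\Psi\ge N_1r^d(\frac12\log k-C_\eta)-\eta D$, and $\log k\sim\frac{\log n}{d+1}$. We obtain
$$\kappa D+\Psi\ge\big((1-\eta/\kappa)I(u)-o(1)\big)a_n.$$

Since $\eta$ is arbitrary, (4.2) and Claim 4.1 give the upper bound in (i). If the distance in (ii) exceeds $\vartheta>0$, then Claim 4.1 gives $I(u)\ge I_*+\vartheta'$ for large $n$, with $\vartheta'>0$ independent of $\eta$. Taking $\eta$ small in (4.2), this event has probability at most $e^{-\vartheta'a_n/2}+e^{-ca_n}$. This proves (ii) and the lower bound in (iii). The upper bound in (iii) is Theorem C. ∎

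## 5 Proof of Proposition 2.1

Let $K$ be the set of sites in the Euclidean ball of radius $R_*\rho_n$. Put both terminals at a site of $K$ with minimal first coordinate. On an edge inside $K$ with midpoint $x_e$, set
$$m_e=2\lfloor t\,u_*(x_e/\rho_n)\rfloor+\iota_e,\qquad\iota_e\in\{2,4\},$$
and set $m_e=0$ elsewhere. As $t$ increases, each floor jumps by one unit at a time. Since $n$ is odd, we can therefore choose $t$ and $\iota$ so that $\sum_em_e=n-1$. Then $2dt\sim n\rho_n^{-d}=\rho_n\sqrt{\log n}$.

At the $O(\rho_n^{d-1})$ sites within distance $3$ of the sphere, $\ell_x=O(\sqrt{\log n})$. At the other sites of $K$,
$$\ell_{x+e_j}-\ell_x=\frac{2dt}{\rho_n}\,\partial_ju_*(x/\rho_n)+O(1).$$
Thus $D(\mathbb Z^d)\sim a_n\int|\nabla u_*|^2$.

We have $\chi_x\le C(\log n)/\ell_x$ on $K$, and $\ell_x\ge\log n$ at all but $o(\rho_n^d)$ sites of $K$. So $\chi(K)=o(a_n)$. Finally,
$$\sum_{x\in K}\tfrac12\log\ell_x\le(1+o(1))\frac{\omega_dR_*^d}{2(d+1)}\,a_n.$$
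The set $K$ is connected, hence anchored. Lemma 3.4 and $I(u_*)=I_*$ complete the proof. ∎

## 6 Proof of Propositions 2.2 and 2.3

In this section $h$ is large. Cells are defined with $N=h$ and $\eta=\kappa/4$, so that blocks are unions of cells. We put $\lambda_+=(\log h+C_0+1)/h$ and, unless stated otherwise, take $\lambda\le\lambda_+$.

### 6.1 The weight of a contour

Set $G(0)=0$, $G(k)=r^{-d}$ for $1\le k\le h/4$, and $G(k)=1+\varepsilon(k-h)^2$ for $k>h/4$. Let
$$\mathcal G(U)=D(U)+\sum_{x\in U}G(\ell_x),\qquad\phi(k)=\varepsilon k^2-\lambda_+k+\tfrac12\log\big((1+k)\wedge h\big).$$
Then
$$\phi\ge\tfrac12G-C,\qquad\text{and}\qquad\phi(k)\ge c\log h\ \text{ for }\ \sqrt h/2\le k<h/2.\tag{6.1}$$
For $k>h/4$, this follows from $\varepsilon k^2-\lambda_+k=\varepsilon(k-h)^2-\frac12\log h-(C_0+1)k/h$. For $k\le h/4$, use the concave function $\frac12\log(1+k)-\lambda_+k$. It vanishes at $0$ and exceeds $\frac15\log h$ at $\sqrt h/2$ and at $h/4$.

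Write $\sigma_x$ for the link numbers and the matching at $x$. Fix $\ell_x$ and the $d$ numbers $m_{\{x-e_j,x\}}$. Then $d-1$ link numbers remain free, and (3.1) gives $\sum p_xe^{c\chi_x}\le C(1+\ell_x)^{-1/2}$ for small $c$. Summing over $\ell_x$ with (6.1), we get, uniformly in $k$ and in the $d$ fixed numbers,
$$\sum_{\sigma_x}p_x\exp\Big(\lambda_+\ell_x-\varepsilon\ell_x^2+c\chi_x+cG(\ell_x)-\frac\kappa2(\ell_x-k)^2\Big)\le C.\tag{6.2}$$
If nothing is fixed, terminals are allowed and the last term is dropped, the sum is at most $h^C$. For a block $Q$, sum over the sites in reverse lexicographic order. Use the bound $h^C$ on $\partial Q$ and at terminals, and (6.2) with $k=\ell_{x-e_1}$ elsewhere. This gives
$$\sum_{\sigma\text{ on }Q}W_Q\,e^{c\mathcal G(Q)+c\chi(Q)}\le e^{CL^d}.\tag{6.3}$$

**Lemma 6.1.** *Let $X$ be a cube of side $L$ or $2L$, and let $z=\min(\operatorname{hi}(X),\operatorname{lo}(X))$. Then*
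$$z\le C\Big(\frac{\mathcal G(X)}{L\sqrt{\log h}}\Big)^{d/(d-1)}+\frac{C\mathcal G(X)}{\log h}\qquad\text{and}\qquad z\le\frac{C\mathcal G(X)}{\sqrt{\log h}}.$$

*Proof.* Suppose that an edge $\{x,y\}$ satisfies $\ell_y<k\le\ell_x$ for some $k\in(h/4,h/2]$. Either one of $\ell_x,\ell_y$ lies in $(h/4,h/2)$, or $\ell_x-\ell_y\ge h/4$. In both cases,
$$\sqrt{\log h}\,|\ell_x-\ell_y|\le C\big((\ell_x-\ell_y)^2+G(\ell_x)+G(\ell_y)\big).$$
Averaging over $k$, some level set $\{\ell\ge k\}$ has at most $C\mathcal G(X)/(L\sqrt{\log h})$ boundary edges in $X$. It differs from the set of high sites by at most $C\mathcal G(X)/\log h$ sites. The first bound follows from (F2). The second follows from the first and $z\le(2L)^d$. ∎

**Lemma 6.2.** *Let $H$ be a union of blocks. Fix its boundary numbers and the type (full, thin or empty) of each of its blocks, finitely many being non-empty. Let $\mathcal A$ be a set of non-empty blocks such that:*

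- *each thin block $Q\notin\mathcal A$ satisfies $\widehat Q\subset H$;*
- *each full block $Q\notin\mathcal A$ lies, with a non-full block, in a cube made of $2^d$ blocks of $H$.*

*Let $f$ and $g$ be the numbers of full and of non-empty blocks outside $\mathcal A$. Summing over configurations without terminals,*
$$\sum_\sigma W_H\,e^{c\mathcal G(H)}\le\exp\big(CL^d\#\mathcal A-cL^d\sqrt{\log h}\,f-c\sqrt h\,g\big).$$

*Proof.* We first show that, for some $c_0\in(0,\kappa)$ and every cell $\Delta$,
$$\sum_{x\in\Delta}(\varepsilon\ell_x^2-\lambda\ell_x)+\kappa D(\Delta)+\Psi(\Delta)\ge c_0\mathcal G(\Delta)-C\operatorname{hi}(\Delta).\tag{6.4}$$
This is trivial for an unoccupied cell. There are three other cases.

- If $D(\Delta)\ge\sqrt h$, then by (6.1) the sum is at least $\frac12\sum_\Delta G(\ell_x)-Cr^d\log h$. The term $\frac\kappa2D(\Delta)$ absorbs the error.
- If $D(\Delta)<\sqrt h\le\max_\Delta\ell$, the oscillation of $\ell$ is at most $\sqrt{drD(\Delta)}$, so $\min_\Delta\ell\ge\frac12\max_\Delta\ell$. The left side is then at least $\sum_\Delta(\phi(\ell_x)-C)+\frac{3\kappa}4D(\Delta)$, and (6.1) applies.
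- If $0<\max_\Delta\ell<\sqrt h$, the sum is at least $-\lambda_+\sqrt h\,r^d=-o(1)$. Also $\kappa D(\Delta)+\Psi(\Delta)\ge c(1+D(\Delta))\ge c\mathcal G(\Delta)$.

By (6.4) and Lemma 3.2,
$$\sum_\sigma W_H\exp\big(c_0\mathcal G(H)-C\operatorname{hi}(H)-M-g-\#\mathcal A\big)\le1.\tag{6.5}$$
Apply Lemma 6.1 to the thin blocks and to the cubes in the hypothesis. This gives
$$\operatorname{hi}(H)+L^df\le C\mathcal G(H)/\sqrt{\log h}+L^d\#\mathcal A.$$
A strand through a thin block $Q\notin\mathcal A$ must leave $\widehat Q$, so $\mathcal G(\widehat Q)\ge Lr^{-d}$. Hence $\sqrt h\,g\le C\mathcal G(H)$.

The occupied sites of $\partial H$ lie in full blocks or in $\mathcal A$. Summing along lines,
$$\sum_{x\in\partial Q}\ell_x\le\frac CL\sum_{x\in Q}\ell_x+C\sum_{\{x,y\}\subset Q}|\ell_x-\ell_y|.$$
Young's inequality then gives $M\le\frac{c_0}4\mathcal G(H)+CL^d(f+\#\mathcal A)$.

Inserting these bounds in (6.5) yields $\sum W_He^{c_0\mathcal G(H)/2}\le e^{CL^d\#\mathcal A}$. The same applications of Lemma 6.1, with the bound on $g$, give $\mathcal G(H)\ge cL^d\sqrt{\log h}\,f+c\sqrt h\,g$. This concludes the proof. ∎

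### 6.2 Definition of $\lambda_*$, and a dense droplet

Let $\Lambda$ be a finite union of blocks, and let $\operatorname{per}(\Lambda)$ count the block faces between $\Lambda$ and $\Lambda^c$. A configuration on $\Lambda$ is *admissible* if:

- it is the restriction of a path whose two endpoints lie in the unbounded component of $\Lambda^c$;
- every block $Q$ of $\Lambda$ with $\widehat Q\not\subset\Lambda$ is full.

Let $\Phi_\lambda(\Lambda)$ be the logarithm of the total weight $W_\Lambda$ of these configurations, with $\Phi_\lambda(\emptyset)=0$. It is continuous and non-decreasing in $\lambda$.

Put $\delta=AL^d$, where $A=A(d,\beta)\ge1$ is fixed in Section 6.4. The constants $c,C$ below do not depend on $A$, provided $h$ is large in terms of $A$. Define
$$\lambda_*=\sup\{\lambda:\ \Phi_\lambda(\Lambda)\le\delta\operatorname{per}(\Lambda)\text{ for every }\Lambda\}.\tag{6.6}$$

We have $\lambda_*<\lambda_+$. Indeed, let $\Lambda$ be a large cube and $K=\widehat\Lambda$. Put on each edge of $K$ the even number of links closest to $h/d$, and both terminals at a corner. At $\lambda_+$, Lemma 3.4 produces paths of total weight at least $e^{|\Lambda|/2}$, and their restrictions to $\Lambda$ are admissible. By (2.1) and (6.3), $\Phi_{\lambda_+}(\Lambda)\ge|\Lambda|/3$, which exceeds $\delta\operatorname{per}(\Lambda)$ when $\Lambda$ is large.

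Now fix $\lambda\in(\lambda_*,\lambda_+]$, and let $\Lambda$ be minimal for inclusion subject to $\Phi_\lambda(\Lambda)>\delta\operatorname{per}(\Lambda)$. Then
$$\Phi_\lambda(\Lambda\setminus H)-\Phi_\lambda(\Lambda)\le\delta\operatorname{per}(H)\quad\text{for every union of blocks }H\subset\Lambda.\tag{6.7}$$
The set $\Lambda$ is connected, because admissible configurations restrict to admissible configurations on its components.

Let $\mu$ be the law on admissible configurations proportional to $W_\Lambda$, and let $\operatorname{Ent}$ denote Shannon entropy under $\mu$. Order $\Lambda$ lexicographically and put
$$\mathcal E_x=\varepsilon(\ell_x-h)^2+\chi_x+\sum_{y\in\Lambda,\,y\sim x}(\ell_x-\ell_y)^2,$$
$$\varphi_x=\operatorname{Ent}(\sigma_x\mid\sigma_y,\ y<x)+\mu\Big[\log p_x+\lambda\ell_x-\varepsilon\ell_x^2-\frac\kappa2\sum_{y\in\Lambda,\,y\sim x}(\ell_x-\ell_y)^2\Big].$$
By the chain rule, and since conditioning lowers entropy,
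$$\sum_{x\in\Lambda}\varphi_x=\Phi_\lambda(\Lambda),\qquad\operatorname{Ent}(\sigma|_U)+\mu[\log W_U]\ge\sum_{x\in U}\varphi_x\quad\text{for }U\subset\Lambda.\tag{6.8}$$

**Lemma 6.3.** *Every block $Q$ of $\Lambda$ is full with probability at least $9/10$, and*
$$\sum_{x\in Q}\mu[\mathcal E_x]\le L^d\sqrt{\log h},\qquad\sum_{x\in Q}(\varphi_x)_+\le CL^d.$$
*Moreover, $\lambda\ge\lambda_+-C/h$.*

*Proof.* In this proof, irregular blocks are defined from the non-full blocks of $\Lambda$ only. Let $\mathcal G^+$ be $\mathcal G(Q)$ plus the squared gradients on the edges between $Q$ and $\Lambda\setminus Q$.

*The irregular case.* Suppose $Q$ is irregular, and let $H$ be its component of irregular blocks. If $Q'\subset\Lambda$ is non-full and $\widehat{Q'}$ meets $H$, then $\widehat{Q'}\subset H$. Hence Lemma 6.2 applies to $H$ with $\mathcal A=\emptyset$, the restriction to $\Lambda\setminus H$ is admissible, and $\operatorname{per}(H)\le2df$.

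The $g$ non-empty blocks of $H$ form a $*$-connected set. Indeed, one path visits all of them, and by (F1) each component of $H^c$ is bordered by a $*$-connected set of full blocks of $H$. The row of blocks through $Q$ meets the non-empty blocks of $H$ on both sides of $Q$, or at $Q$, so they come within $g$ blocks of $Q$. Also, $H$ is determined by a subset of their faces. By (F4), there are at most $C^g$ choices for $H$ and the types. Now (2.1), (6.7) and Lemma 6.2 give
$$\mu\big[e^{c\mathcal G^+};\,Q\text{ irregular}\big]\le\sum_{g\ge1}C^ge^{-c\sqrt h\,g}\le e^{-c\sqrt h}.$$
Here we used that $2d\delta\le cL^d\sqrt{\log h}$ for large $h$. In particular, $Q$ is full with probability at least $9/10$.

*The regular case.* If $Q$ is regular, the restriction to $\Lambda\setminus Q$ is admissible. By (2.1), (6.3) and (6.7),
$$\mu\big[e^{c(\mathcal G^++\chi(Q))};\,Q\text{ regular}\big]\le e^{(2dA+C)L^d}.$$
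We always have $\sum_Q\mathcal E_x\le h^C(1+\mathcal G^+)$. Up to an error $o(1)$, we may therefore restrict the expectation of $\sum_Q\mathcal E_x$ to the event that $Q$ is full and $\mathcal G^++\chi(Q)\le C_AL^d$, where $C_A$ depends on $A$. On this event, Lemma 6.1 gives
$$\sum_{x\in Q}\mathcal E_x\le2C_AL^d+\operatorname{lo}(Q)\log h\le C_A'L^d(\log h)^{1-\frac d{2d-2}}.$$
The exponent is smaller than $1/2$, which proves the bound on $\mathcal E$.

*The remaining bounds.* By Gibbs' variational inequality and (6.2), the quantity $\varphi_x+(\lambda_+-\lambda)\mu[\ell_x]$ is at most $C$ on $Q\setminus\partial Q$, and at most $C\log h$ on $\partial Q$. This bounds $\sum_Q(\varphi_x)_+$. Summing over $\Lambda$ gives
$$0<\Phi_\lambda(\Lambda)\le C|\Lambda|-(\lambda_+-\lambda)h|\Lambda|/5.\qquad∎$$

It follows that $\lambda_*=(\log h+O(1))/h$. By continuity, the inequalities in (6.6) hold at $\lambda_*$.

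### 6.3 The upper bound, i.e., proof of Proposition 2.2

Here $\lambda=\lambda_*$.

**Lemma 6.4.** *Let $V$ be a finite union of blocks and $\mathcal A$ a set of blocks. Consider the paths such that:*

- *both endpoints lie in $V$, and every component of $\widehat V$ meets $H(w)$;*
- *$\mathcal A$ is the set of non-empty blocks of $\widehat V\setminus V$;*
- *$\Gamma\setminus\widehat V$ has at least $g$ blocks, at least $f$ of them full.*

*For given boundary numbers, their restrictions to $V^c$ have total weight $W_{V^c}$ at most*
$$C\exp\big(C\delta\,\#\mathcal A-cL^d\sqrt{\log h}\,f-g\big).$$

*Proof.* Let $H'$ be the unbounded component of the union of $\widehat V$ and the irregular blocks. It contains $H(w)\cup\widehat V$. As in the proof of Lemma 6.3, the restriction to $\Lambda'=(H')^c$ is admissible.

Lemma 6.2 applies to $H'\setminus V$ with the set $\mathcal A$, and with numbers $f'\ge f$ and $g'\ge g$. Indeed, a block $Q$ of $H'\setminus\widehat V$ lies in $\widehat{Q'}$ for some non-full $Q'$, and $\widehat Q\cap\widehat{Q'}\subset H'\setminus V$. If $Q$ is thin, take $Q'=Q$.

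Each boundary face of $\Lambda'$ belongs to a full block of $H'\setminus V$. By (6.6), $\Phi_{\lambda_*}(\Lambda')\le2d\delta(f'+\#\mathcal A)$.

Follow the path from a non-empty block of $H'\setminus V$ until it enters $V$, using (F1) to go round the components of $\Lambda'$. This shows that every $*$-component of the non-empty blocks of $H'\setminus V$ meets $\mathcal A$. By (F4), there are at most $C^{g'+\#\mathcal A}$ choices for $H'$ and the types. Sum over the configuration on $H'\setminus V$, then over the one on $\Lambda'$, and then over these choices. ∎

Consider a path whose contour has $g$ blocks, $f$ of them full. From the block of each endpoint, move in direction $e_1$ up to the first block $Q$ such that $\widehat Q$ meets $H(w)$. Let $V$ be the union of these two rows. Then $\widehat V$ contains at most $2\cdot3^d$ blocks of $H(w)$.

Starting from a block outside $H(w)$ and moving in direction $e_2$, the first block of $H(w)$ that one meets is full. Hence $\#V\le2f+2$.

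Given $(V,f,g)$, there are at most $C^{\#V}$ choices for $\mathcal A$. By (6.3), the configurations on $V$ have total weight at most $e^{CL^d\#V}$. By Lemma 6.4, the paths with these data have weight at most
$$C_\varepsilon\exp\big(C\delta f-cL^d\sqrt{\log h}\,f-g\big)\le C_\varepsilon e^{-g}.$$
There are at most $Cn^C$ triples $(V,f,g)$. ∎

### 6.4 Gluing droplets, i.e., proof of Proposition 2.3

Let $\lambda\in(\lambda_*,\lambda_+]$, $\Lambda$ and $\mu$ be as in Section 6.2. We know neither the size nor the shape of $\Lambda$. We cover a cube with copies of it, and pay for the seams with the surplus $\delta\operatorname{per}(\Lambda)$.

A *bead of size $R$* is a path from $0$ to $0$ in $B=[0,R)^d$ that visits $(R-1)e_1$ at least once and at most $h$ times. Let $\mathcal B_R(\lambda)$ be the total weight of these beads. In Steps 1–4, $R$ is a multiple of $L$.

#### Step 1: a random covering

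List the translates of $\Lambda$ by vectors of $L\mathbb Z^d$ that meet $B$ in a uniformly random order $\Lambda_1,\Lambda_2,\dots$. The sites of
$$V_i=(B\cap\Lambda_i)\setminus\bigcup_{j<i}\Lambda_j$$
receive the *label* $i$. Equip the $\Lambda_i$ with independent configurations $\sigma^i$ of law $\mu$. Each $\sigma^i$ is the restriction of a path $w^i$, and we may take its endpoints far from $B$. At a site of $V_i$, the quantities $m$, $\ell$, $\chi$, $\mathcal E$ and $\varphi$ refer to the $i$-th copy.

Put $\theta=\operatorname{per}(\Lambda)/\#\Lambda$. A given block has a uniform position in the first translate that covers it. Two adjacent blocks have different labels only if the first translate covering one of them misses the other, which has probability at most $\theta$. Let $\mathcal S$ be the union of the blocks of $B$ within distance $3L$ of $B^c$ or of a block with another label. Then
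$$\mathbb E\sum_{x\in B}\varphi_x=\Big(\frac RL\Big)^d\frac{\Phi_\lambda(\Lambda)}{\#\Lambda}\ge A\theta R^d,\qquad\mathbb E|\mathcal S|\le C\theta R^d+CLR^{d-1}.\tag{6.9}$$

For $x\in V_i$, let $\mathsf d(x)=\operatorname{dist}(x,V_i^c)$. Choose $t$ uniformly in $\{L,\dots,2L\}$, independently of the rest. Set
$$U_i=\{x\in V_i:\mathsf d(x)>t\},\qquad K=B\setminus\bigcup_iU_i\subset\mathcal S.$$
We keep $\tau=(\sigma^i|_{U_i})_i$ and rebuild the configuration on $K$, with both terminals at $0$.

#### Step 2: link numbers on $K$

Put $\zeta_x=1\wedge\big(1+\sqrt\varepsilon\,(\mathsf d(x)-t)\big)_+$ and $\zeta_e=\max_{x\in e}\zeta_x$. Since $\varepsilon^{-1/2}=o(L)$, the function $\zeta$ vanishes near $B^c$ and near every change of label. Edges touching some $U_i$ keep their links, and edges not contained in $B$ get none. Inside $K$, set
$$m_e^0=\lceil\zeta_em_e+(1-\zeta_e)h/d\rceil+\iota_e,\qquad\iota_e\in\{1,2\}.$$

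By (F3), we can choose $\iota$ to make all degrees even, provided that an even number of links leave each component $K'$ of $K$. Let $O$ be a component of $(K')^c$. By (F1), the sites of $O$ next to $K'$ form a $*$-connected set. They lie outside $K$, so they all lie in $B^c$ or all lie in one $U_i$. In the first case, no link joins $O$ to $K'$. In the second, these links are exactly the crossings of $w^i$ between $O$ and $O^c$, and their number is even.

#### Step 3: $K$ is anchored

The component of $0$ in $K$ contains $\partial B$. For any other component $K'$, call *hull* of $K'$ the complement of the unbounded component of $(K')^c$. By Step 2, the outer neighbours of the hull lie in a single $U_i$. We say that $K'$ has *type* $i$.

We claim that $w^i$ visits this hull. Let $X$ be the component of $U_i^c$ containing $K'$. It lies in the hull. It meets $\Lambda_i$, because it contains a neighbour of $U_i$. It also contains a whole component of
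$$V_i^c=B^c\cup\Lambda_i^c\cup\bigcup_{j<i}\Lambda_j.$$
Now $X$ is bounded, and each $\Lambda_j$ with $j<i$ is connected and not contained in $\Lambda_i$. So $X$ meets $\Lambda_i^c$, and it contains neighbours $x\in\Lambda_i$ and $y\notin\Lambda_i$. The block of $x$ lies within distance $L\le t$ of $y$, and hence in $X$. By admissibility it is full for $\sigma^i$. This proves the claim.

Suppose that the family $\mathfrak F$ of components not connected to the terminals is non-empty. Their hulls are nested or disjoint. Let $i$ be the type of a maximal hull, and consider the last visit of $w^i$ to the union of the maximal hulls of type $i$.

After this visit, $w^i$ follows a strand of $U_i$ to a component $K''$, which must belong to $\mathfrak F$. The strand starts outside all the hulls of $\mathfrak F$, by maximality. It stays outside them, because it avoids $K$. So $K''$ has a maximal hull of type $i$, which contradicts the choice of the last visit.

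#### Step 4: the weight of the seams

Let $\ell^0$, $\chi^0$ and $\mathcal E^0$ refer to the new link numbers, with all $2d$ gradients included in $\mathcal E^0_x$. Considering separately $\ell_x\le2h$ and $\ell_x>2h$, we find $\varepsilon(m_e-h/d)^2\le C\mathcal E_x$ for $e\ni x$. Since $|\zeta_e-\zeta_x|\le\sqrt\varepsilon$, it follows that, away from $\partial B$,
$$m_e^0-\frac hd=\zeta_x\Big(m_e-\frac hd\Big)+O\big(\sqrt{1+\mathcal E_x}\big),\qquad\ell_x^0-h=\zeta_x(\ell_x-h)+O\big(\sqrt{1+\mathcal E_x}\big).$$
Moreover, $\ell_x^0\ge\max(1,\zeta_x\ell_x)$ on $K$. Consequently, for $x\in K$ at distance more than $2$ from $B^c$,
$$\mathcal E_x^0\le C+C\,\mathbf 1\{|\mathsf d(x)-t|\le\varepsilon^{-1/2}+3\}\sum_{y:\ \operatorname{dist}(x,y)\le1}\mathcal E_y.$$
At the other sites of $K$, $\mathcal E_x^0\le Ch^2$.

The indicator has probability at most $C/\sqrt{\log h}$ over the choice of $t$. Also, $\partial K\subset\{\mathsf d=t\}\cup\partial B$. By Lemma 6.3,
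$$\mathbb E\,\Xi\le C\,\mathbb E|\mathcal S|+Ch^2R^{d-1},\qquad\text{where}\quad\Xi=\sum_{x\in K}(1+\mathcal E_x^0)+|\partial K|\log h.\tag{6.10}$$

Since $|\lambda-\lambda_+|\le C/h$, both $\varepsilon k^2-\lambda k+\frac12\log k$ and $\log(k/h)$ are at most $C(1+\varepsilon(k-h)^2)$ for $k\ge1$. Let $Z(\tau)$ be the weight of the beads that extend $\tau$. Lemma 3.4 gives
$$\log Z(\tau)\ge\sum_i\log W_{U_i}(\sigma^i)-C\,\Xi.$$

Given the order and $t$, Gibbs' inequality bounds $\log\sum_\tau Z(\tau)$ from below by $\operatorname{Ent}(\tau)+\mathbb E\log Z(\tau)$. Average over the order and $t$, and use (6.8)–(6.10) together with $\sum_K\varphi_x\le C|\mathcal S|$. We get
$$\log\mathcal B_R(\lambda)\ge(A-C)\theta R^d-C_\varepsilon R^{d-1}.$$
**We fix $A$ larger than this constant $C$.**

A site occupied in the copy that labels it is also occupied by the bead. By Lemma 6.3, the beads we have built have on average at least $R^d/3$ monomers. Raising $\lambda$ by $\nu\ge0$ in their weights therefore adds at least $\nu R^d/3$ to the lower bound. Letting $\lambda\downarrow\lambda_*$, we obtain
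$$\log\mathcal B_R(\lambda_*+\nu)\ge\nu R^d/3-C_\varepsilon R^{d-1}.\tag{6.11}$$

#### Step 5: prescribing the length

Let $\mathcal B_{R,k}$ be the weight at $\lambda_*$ of the beads with $k$ monomers. Taking $\nu=3(C_\varepsilon+1)/R$ in (6.11) gives $\sum_k\mathcal B_{R,k}e^{\nu k}\ge e^{R^{d-1}}$.

By Proposition 2.2, $\mathcal B_{R,k}\le C_\varepsilon k^C$. By (1.1), $\mathcal B_{R,k}\le\exp(\lambda_*k-\varepsilon k^2/R^d)$. So for large $R$ the terms with $k\notin[c_\varepsilon R^d,C_\varepsilon R^d]$ are negligible. There is thus an odd $k_R$ in this interval with $\mathcal B_{R,k_R}\ge e^{-C_\varepsilon R^{d-1}}$. The one-monomer bead gives $k_1=1$.

Write $n+1=\sum_j(k_{R_j}+1)$ greedily. Each term removes a fraction at least $c_\varepsilon$ of what remains, until the remainder is bounded; we then use $R_j=1$. Hence $\sum_jR_j^{d-1}\le C_\varepsilon n^{(d-1)/d}$.

Place the cubes side by side along $e_1$. Insert each bead into the previous one, at the first visit of the latter to its marked corner. Each insertion adds one monomer at a site of local time at most $h$, and contacts between different beads only lower $\mathcal H$. The map is injective and produces paths counted in $Z_n^+$. It loses a factor at most $C_\varepsilon$ per bead. ∎

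## 7 Proof of Theorem C

Constants may now depend on $\varepsilon$. If $\varepsilon>0$, take $\lambda=\lambda_*$. If $\varepsilon=0$, take $\lambda=0$, use cells with $N=n$ and $\eta=\kappa/4$, and let both $F$ and $\Gamma$ denote the range. Propositions 2.1 and 2.3 give
$$e^{\lambda k}Z_k^+\ge\exp(-C_1k^{1-\alpha}\log n)\qquad\text{for odd }k\le n.\tag{7.1}$$

Pave $\mathbb Z^d$ with *tiles* of side $T\sim n^\alpha(\log n)^2$, made of blocks if $\varepsilon>0$ and of cells if $\varepsilon=0$. By (4.1) and (4.3), whose proofs did not use Theorem C, we may restrict attention to paths with $|F|\le T^d/2$.

Define $s^0(X)=|\Gamma\cap X|$ and
$$s(X)=s^0(X)+\begin{cases}T^{-1}\sum_{x\in X}\ell_x^2&\text{if }\varepsilon>0,\\[2pt]\sum_{x\in X}\big(\chi_x+\sum_{y\sim x}(\ell_x-\ell_y)^2\big)&\text{if }\varepsilon=0.\end{cases}$$
Let $\operatorname{vol}(X)$ be $|F\cap X|$ if $\varepsilon>0$, and $\sum_X\ell_x$ if $\varepsilon=0$. For every tile $X$,
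$$\operatorname{vol}(X)^{1-\alpha}\le Cs(X),\qquad|F\cap X|\le CTs^0(X).\tag{7.2}$$
For $\varepsilon>0$, this is (F2). For $\varepsilon=0$, apply (F2) to the level sets of $\ell$, which gives $\sum_X\ell_x\le Cs^0(X)^{1/d}D(X)$. In that case we also have
$$\sum_X\ell_x\le CTs(X),\qquad\sum_X\ell_x^2\le CT^2s(X).\tag{7.3}$$

#### Step 1: choosing a cut

Put $q=(\log n)^{(d+1)(d+4)}$ and $J=\lceil5q\log n\rceil$. We build increasing unions of boxes $V_0,\dots,V_J$. At each stage, as long as two boxes are within distance $3T$, we replace them by the smallest box containing both.

The set $V_0$ is formed from the tiles of the two endpoints. The set $V_{j+1}$ is formed from the $T$-neighbourhood of $V_j$ and a tile outside $V_j$ that maximizes $s$. Each $V_j$ has at most $J+2$ boxes, whose diameters add up to at most $CJ^2T$.

Every coordinate hyperplane that meets the path meets $\Gamma$. So $\operatorname{diam}(w)\le CJ^2T+Cs^0(V_J^c)$. Call the path *bad* if $s^0(V_J^c)>T(qJ^2)^d$. It suffices to prove that $P_n(\text{bad})\le e^{-T}$.

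For a bad path, the products $s(V_j^c)s^0(V_j^c)$ lie in $[1,n^4]$. Hence, for some $j<J$, the layer $V_{j+1}\setminus V_j$ carries a fraction at most $1/q$ of both
$$S=s(V_j^c)\qquad\text{and}\qquad S^0=s^0(V_j^c).$$
Every tile outside $V_j$ then has $s\le S/q$. Summing (7.2) gives
$$\operatorname{vol}(V_j^c)^{1-\alpha}\le CSq^{-\alpha}\le CS(\log n)^{-d-4}.\tag{7.4}$$

Let $V$ be the $t$-neighbourhood of $V_j$, where $t\in[T/8,T/4]$ is a multiple of the block side, or of the cell side if $\varepsilon=0$. Define the *collar* and the *shell* by
$$\mathcal C=\{x:1\le\operatorname{dist}(x,V)\le b\},\qquad\Sigma=\{x:\operatorname{dist}(x,V)=b\}.$$
We can choose $t$ and $b$ so that, with $M$ the number of links leaving $V$,
$$M+|F\cap\mathcal C|+\sum_{x\in\mathcal C}\Big(\chi_x+(\varepsilon+b^{-2})\ell_x^2+\sum_{y\sim x}(\ell_x-\ell_y)^2\Big)\le\frac{CS\log n}q,\tag{7.5}$$
$$|F\cap\Sigma|\le CS^0/q,\qquad|\Gamma\cap\Sigma|\le CS^0/T.\tag{7.6}$$

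If $\varepsilon>0$, take $b=1$. In the layer, $\sum\ell_x^2$, $|F|$ and $|\Gamma|$ are at most $TS/q$, $CTS^0/q$ and $S^0/q$. Choose $t$ so that the slab $\{t\le\operatorname{dist}(\cdot,V_j)\le t+L\}$ carries a fraction at most $C/T$ of each. Then the set $\mathcal A$ of non-empty blocks of $\widehat V\setminus V$ also satisfies $\#\mathcal A\le CS/q$.

If $\varepsilon=0$, choose $t$ by averaging the first bound of (7.3), which controls $M$. Then choose $b\in[T/4,T/2]$ to minimize $|\Gamma\cap\Sigma|$. The second bound of (7.3) controls the term $b^{-2}\ell_x^2$.

#### Step 2: the weight outside the cut

Fix $V$, $\lfloor S\rfloor$ and the configuration $\tau$ on $V$. These determine the number $v$ of monomers outside $V$.

**Claim 7.1.** *The restrictions to $V^c$ of the bad paths with these data have total weight at most*
$$\exp\big(-\tfrac12S(\log n)^{-d-2}-C_1v^{1-\alpha}\log n\big).$$

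*Proof for $\varepsilon=0$.* By (7.4), the second term in the exponent is negligible compared with the first. The configurations with $\kappa D(V^c)+\Psi(V^c)\ge S(\log n)^{-d-2}$ are handled by Lemma 3.2 and (7.5).

By (3.2), the others occupy at most $CS(\log n)^{-2}$ sites. Since $s(V_{j+1}^c)\ge S/2$, they satisfy $\chi(V^c)\ge S/4$. There are at most $n^C$ choices for the position and link numbers of each occupied site. By (3.1), their total weight is at most $\exp(CS/\log n-cS)$.

*Proof for $\varepsilon>0$.* Put $Y=\sum_{V^c}\ell_x^2$, so that $Y\ge v$ and $S/2\le S^0+Y/T$. Let $C_2=1\vee(2\lambda/\varepsilon)^2$.

Suppose first that $Y\le C_2\operatorname{vol}(V_j^c)$. Then (7.4) again makes the second term negligible, and (7.2) gives $S\le CS^0$. So $\Gamma\setminus\widehat V$ has at least $cS$ blocks. Each component of $\widehat V$ contains a tile, and therefore meets $H(w)$. Lemma 6.4, summed over the at most $n^{CS/q}$ choices of $\mathcal A$, bounds the weight by $e^{-cS}$.

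Suppose now that $Y>C_2\operatorname{vol}(V_j^c)$. The Cauchy–Schwarz inequality gives $\lambda v\le\varepsilon Y/2$. Also $Y\ge S^0$, so $Y\ge c(S+v)$. Lemma 3.1, with no prescribed local times, bounds the weight by $2^Me^{-c(S+v)}$. This suffices, because $C_1v^{1-\alpha}\log n\le cv+(\log n)^C$. ∎

#### Step 3: rebuilding a path with $n$ monomers

Choose one bad path with the given data. On the collar, put $\zeta_x=1-\operatorname{dist}(x,V)/b$ and $\zeta_e=\max_{x\in e}\zeta_x$. Keep the links of the edges touching $V$. On an edge inside $\mathcal C$, replace $m_e$ by the least integer that is at least $\zeta_em_e$, has the parity of $m_e$, and is positive if $m_e$ is. Erase all other links. Odd degrees now occur only in $F\cap\Sigma$.

The boxes of $V\cup\mathcal C$ are disjoint. Translate them into a row along $e_1$, with gaps of bounded size and at least $3$. Use vectors with even coordinates that depend only on $V$ and $b$, and keep the box of $w_1$ in place. From now on we include $b$ among the fixed data.

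We construct a connected set $\mathcal N$ that contains the translated $F\cap\Sigma$ and meets the boxes only in their shells. Any $k$ points on a shell of diameter $a$ can be connected within it using $Cak^{(d-2)/(d-1)}$ sites, by joining them to a grid of mesh $ak^{-1/(d-1)}$. Each component of $F\cap\Sigma$ is a whole shell or contains a site of $\Gamma$. We connect these components, and then consecutive shells. By (7.6) and $S^0>T(qJ^2)^d$,
$$|\mathcal N|\le CS^0/q+CJ^2T\,(S^0/T)^{(d-2)/(d-1)}\le CS^0/q.$$
We include in $\mathcal N$ one site $y$ whose first coordinate exceeds those of the boxes and of the rest of $\mathcal N$.

Using (F3), add one or two links to each edge of a spanning tree of $\mathcal N$, so that all degrees become even. Call the resulting numbers $m'$ and $\ell'$; then $\ell'_y=1$. Let $K$ be the set of occupied sites outside the translated $V$. The original path leaves each box, so following it connects the terminals and every occupied site of the collar to $\mathcal N$. Thus $K$ is anchored.

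For $x\in\mathcal C$ and $e\ni x$, we have $m'_e=\zeta_xm_e+O(1+\ell_x/b)$ and $\ell'_x\ge\zeta_x\ell_x$. So, for $x\in K\cap\mathcal C$, the quantities $\chi'_x$ and $\varepsilon(\ell'_x)^2$ are bounded by a constant times one plus the summand in (7.5). The new squared gradients are bounded in the same way, using the summands at the endpoints that lie in $\mathcal C$. Elsewhere on $K$, $\ell'$ is bounded. By (3.1) and Lemma 3.3, the single paths that extend $\tau$ with link numbers $m'$ have total weight at least
$$W_V(\tau)\exp\big(-CS(\log n)^2/q\big).$$

These paths all have the same number $n'$ of monomers. The translations are even, so $n'\equiv n\pmod2$. The original path has at least $cS^0$ monomers outside $V_{j+1}$, so
$$n-v\le n'\le n-cS^0+2|\mathcal N|\le n-2.$$
At the visit to $y$, step to $y+e_1$, follow a path counted in $Z^+_{n-n'-1}$, and return to $y$. By (7.1), we obtain configurations of paths in $\mathcal W_n$ with total weight at least
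$$W_V(\tau)\exp\big(-CS(\log n)^2/q-C_1v^{1-\alpha}\log n\big).\tag{7.7}$$

#### Step 4: conclusion

For fixed $(V,b,\lfloor S\rfloor)$, the new configuration determines $\tau$. The sum of (7.7) over $\tau$ is therefore at most $e^{\lambda n}Z_n$. By (2.1) and Claim 7.1, the bad paths with these data have probability at most $\exp(-\frac14S(\log n)^{-d-2})$. There are at most $n^{CJ}$ choices for the data, and $S\ge T(qJ^2)^d$. Hence $P_n(\text{bad})\le e^{-T}$ for large $n$. ∎
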